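\documentclass[11pt,oneside]{book}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[chapter]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ML}{\mathcal{ML}}

\begin{document}

\title{Flatness of surface bundles having a loop of periodic monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\chapter*{Introduction}

Let $\Sigma$ and $B$ be closed oriented surfaces of genus $g\ge2$ and $h\ge1$. An oriented $\Sigma$-bundle over $B$ is determined by its monodromy $\rho\colon\pi_1(B)\to\Mod(\Sigma)$ \cite{EE}. It is \emph{flat} if $\rho$ lifts to a homomorphism into the group of $C^\infty$ diffeomorphisms of $\Sigma$. Whether every such bundle is flat is a well-known question \cite{KM,BCS,MT}. Monodromy groups which are free, abelian or finite can be realized (see \cite{BCS}). Beyond these, the main positive result is due to Kotschick and Morita \cite{KM}, with further developments by Bowden \cite{Bo}: a bundle becomes flat after fiber summation with a suitable trivial bundle. This result has two limitations.

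\begin{enumerate}
\item[(1)] It replaces the given bundle by another one.
\item[(2)] It does not control the genus of the added summand. One lifts the generators of $\pi_1(B)$, writes the defect of the surface relation as a product of commutators in $\Diff_0(\Sigma)$, and adds a handle for each commutator. By a theorem of Bowden, Hensel and Webb \cite{BHW}, commutator length is unbounded on $\Diff_0(\Sigma)$.
\end{enumerate}

Our purpose is to remove the defect over the given base, under a hypothesis on one curve only. We count the identity as a reducible mapping class.

\begin{thA}
Suppose that the monodromy along some nonseparating simple closed curve of $B$ is reducible and of finite order. Then the bundle is flat. In particular, this holds if the order is at most $2g$.
\end{thA}

Nothing is assumed about the rest of the monodromy, and the periodic class may have branch points of any orders. The periodic classes left out are those whose quotient is a sphere with three cone points. For them we prove a rigidity statement, which leads to our second result.

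\begin{thB}
Suppose that the monodromy along every nonseparating simple closed curve of $B$ has finite order. Then the bundle is flat. If all these classes are irreducible, then the monodromy group is finite.
\end{thB}

These theorems fall short of answering the question for all bundles. We say at the end what is missing.

Chapter 1 collects the tools. In Chapter 2 we lift the generators in such a way that the defect only slides the leaves of one lamination along themselves. In Chapter 3 we show that such a defect can be made uniformly small. In Chapter 4 it is pushed into a union of discs and then removed, which proves Theorem A. Theorem B is proved in Chapter 5.

All homeomorphisms of surfaces preserve orientation, and convergence means uniform convergence. We write $[x,y]=x^{-1}y^{-1}xy$. A \emph{branch point} of a periodic map is a point with nontrivial stabilizer. Graphs are finite and embedded.

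\chapter{Preliminaries}

\section{Periodic maps and maps near the identity}

We use the following classical facts; see \cite{FM} for background on mapping classes.

\begin{enumerate}
\item[(P)] A mapping class of order $m$ contains an isometry of order $m$ of some hyperbolic metric. Two periodic homeomorphisms in the same class are conjugate by a homeomorphism isotopic to the identity, which can be taken smooth if both are smooth. A periodic class is irreducible if and only if the quotient is a sphere with three cone points, and if and only if it has exactly one fixed point in Teichm\"uller space. In that case $m\ge2g+1$, by the Riemann--Hurwitz formula.
\item[(S)] A homeomorphism of $\Sigma$ can be approximated by diffeomorphisms, without changing it on a closed set near which it is already a diffeomorphism \cite{Mu}.
\item[(C)] Let $K\subset O$ and $K'\subset O'$ be compact subsets of open sets. A homeomorphism $v$ which is close enough to the identity, and is the identity on $O'$, agrees on $K$ with a homeomorphism $t$ which is supported in $O$ and is the identity on $K'$. Moreover $t\to\id$ as $v\to\id$ \cite[Theorem 5.1]{EK}. By (S), the same holds for diffeomorphisms.
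\end{enumerate}

\section{Laminations}

In Chapters 1--4 a \emph{lamination} is a minimal filling geodesic lamination; see \cite{CB}. It has uncountably many leaves, each half-leaf is dense, and the complement consists of finitely many ideal polygons. Two distinct laminations are transverse and have no asymptotic leaves. Their intersection is compact and totally disconnected; we call it their \emph{crossing set}. The crossing set of a lamination with itself is empty by convention. The image of $\lambda$ under a mapping class $\sigma$, straightened to be geodesic, is denoted by $\sigma\lambda$.

\begin{lemma}\label{lam}
Let $\sigma$ be a reducible class of order $m$. There is a lamination $\lambda$ with $\sigma\lambda=\lambda$ such that $\lambda$ has no $\sigma$-invariant orientation, and only finitely many leaves are preserved by a nontrivial power of $\sigma$.
\end{lemma}

\begin{proof}
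Remove the cone points from the quotient of $\Sigma$ by $\sigma$. The resulting hyperbolic surface is not a thrice-punctured sphere, by (P). It is not a once-punctured torus, because a cyclic covering cannot be branched over a single point. Every other punctured or closed hyperbolic surface carries a pseudo-Anosov map whose foliations have one prong at each puncture and three prongs at every other singularity \cite{MS}. These foliations are not orientable.

A power of this map lifts to a pseudo-Anosov map of $\Sigma$ commuting with the deck group. Let $\lambda$ be its stable lamination. An invariant orientation would descend to the quotient, so there is none. A nonsingular leaf of the foliation which is preserved by a nontrivial deck transformation contains a branch point. This gives the last assertion.
\end{proof}

The next lemma is the construction of \cite[Lemma 6.1]{CB}, applied to an arbitrary pair.

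\begin{lemma}\label{pair}
Given a mapping class $\sigma$ and laminations $\mu,\nu$, there is a homeomorphism $f$ in the class $\sigma$ with $f(\mu)=\sigma\mu$ and $f(\nu)=\sigma\nu$.
\end{lemma}

\begin{proof}
We may assume $\mu\ne\nu$. Work equivariantly in the universal cover. The action of a lift of $\sigma$ on the circle at infinity sends crossing leaves to crossing leaves. This defines $f$ on the crossing set, as a homeomorphism preserving the order along each leaf. Extend $f$ linearly over the \emph{edges}, that is, the complementary intervals of the crossing set in the leaves.

The complementary regions of the two laminations are bounded convex polygons, and $f$ matches their boundaries. Since the crossing angles are bounded away from $0$ and $\pi$, all but finitely many of them, modulo the deck group, are quadrilaterals. Extend $f$ arbitrarily over the exceptions. Parametrize a quadrilateral by $(s,t)\in[0,1]^2$ as follows: join the points at fraction $s$ along its two $\mu$-sides, and take the point at fraction $t$ along this segment. Let $f$ preserve these parameters.

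A convergent sequence of distinct edges or quadrilaterals tends to an edge or a point. Indeed their areas tend to zero, and a leaf crossing the interior of the limit would cross the nearby terms. The parametrizations depend continuously on the vertices and converge to the linear one on the limit. Hence $f$ is continuous, and it descends to the required homeomorphism.
\end{proof}

\begin{lemma}\label{branch}
Let $\alpha$ be the class of an isometry of $\Sigma$, let $\lambda$ be a lamination and let $X$ be a compact totally disconnected set. There is a periodic homeomorphism $a$ in the class $\alpha$ with $a(\lambda)=\alpha\lambda$ and with no branch point in $X$.
\end{lemma}

\begin{proof}
Let $a_0$ be the isometry and put $\lambda'=\alpha\lambda$. If $\lambda'\ne\lambda$, we first move the branch points off $\lambda$. Choose a $C^1$-small diffeomorphism $\psi$ which does so and is supported in small discs around them. Then $a_1=\psi a_0\psi^{-1}$ sends $\lambda$ to $\varphi(\lambda')$, where $\varphi=a_1a_0^{-1}$ is $C^1$-small and supported in such discs.

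There is a homeomorphism $\theta$ supported in these discs with $\theta(\lambda)=\lambda$ and $\theta(\lambda')=\varphi(\lambda')$. This is clear in a disc which meets at most one of the laminations. Near a crossing point, fill the gaps of $\lambda,\lambda'$ with geodesic arcs to obtain transverse foliations $\mathcal F,\mathcal F'$. Then $\varphi(\mathcal F')$ is still transverse to $\mathcal F$. Let $\theta(z)$ be the point where the $\mathcal F$-leaf of $z$ meets the image under $\varphi$ of the $\mathcal F'$-leaf of $z$. Now $\theta^{-1}a_1\theta$ sends $\lambda$ to $\lambda'$ and has no branch point on $\lambda$.

Thus in all cases we may assume that no branch point lies in the crossing set of $\lambda$ and $\lambda'$. Each branch point can then be moved off $X$, along a leaf or inside a complementary region, by a small homeomorphism preserving both laminations. Conjugate by this homeomorphism.
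\end{proof}

\section{Diffeomorphisms of a disc}

The group $\Diff_c(\mathbb R^2)$ of compactly supported diffeomorphisms is connected \cite{Sm}, and each of its elements is a product of two commutators \cite{BIP,Ts}.

\begin{definition}
A compactly supported diffeomorphism $w$ of an oriented open disc determines a conjugacy class $\langle w\rangle$ in $\Diff_c(\mathbb R^2)$, called its \emph{type}. Types are added by placing representatives inside disjoint closed discs.
\end{definition}

\begin{lemma}\label{type}
Let a diffeomorphism $c$ of $\Sigma$ permute disjoint open discs $V_0,\dots,V_{m-1}$ cyclically, with $c^m=\id$ on their union $V$. Let $f_1,f_2$ differ from $c$ by elements of $\Diff_c(V)$. If the return maps $f_1^m|V_0$ and $f_2^m|V_0$ have the same type, then $f_1$ and $f_2$ are conjugate by an element of $\Diff_c(V)$.
\end{lemma}

\begin{proof}
Let $k_0\in\Diff_c(V_0)$ conjugate the first return map to the second. Use $f_2^jk_0f_1^{-j}$ on $V_j$ and the identity elsewhere.
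\end{proof}

\begin{lemma}\label{solve}
For every type $\tau$ there are $t,t_1\in\Diff_c(\mathbb R^2)$ with
\[
\langle tt_1\rangle=\tau+\langle t\rangle+\langle t_1\rangle .
\]
\end{lemma}

\begin{proof}
Fix $\theta\ne\id$. We use the displacement trick of Anderson \cite{An}; compare \cite{BIP}. Given $u,u'$, some conjugate $\theta'$ of $\theta$ displaces a disc containing both supports. Then $[u,u']=[u\theta'u^{-1}\theta'^{-1},u']$ is a product of two conjugates of $\theta$ and two of $\theta^{-1}$. So an element $w$ of type $\tau+4\langle\theta\rangle+4\langle\theta^{-1}\rangle$ can be written as $\theta_1\cdots\theta_8$, with four factors of each of the two types.

Take eight disjoint copies of the disc. On the $j$-th copy put $t=\theta_1\cdots\theta_{j-1}$ and $t_1=\theta_j$. Then $\langle tt_1\rangle=\langle t\rangle+\langle w\rangle$ and $\langle w\rangle=\tau+\langle t_1\rangle$.
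\end{proof}

\chapter{Lifts which preserve a lamination}

We begin the proof of Theorem A. Choose a presentation
\[
\pi_1(B)=\langle\,\mathsf a,\mathsf b,\mathsf x_2,\mathsf y_2,\dots,\mathsf x_h,\mathsf y_h\mid \mathsf b\mathsf a\mathsf b^{-1}=\mathsf r\mathsf a\,\rangle,
\qquad \mathsf r=[\mathsf x_2,\mathsf y_2]\cdots[\mathsf x_h,\mathsf y_h],
\]
in which $\mathsf a$ is the given curve. Put $\alpha=\rho(\mathsf a)$, $\beta=\rho(\mathsf b)$ and $\alpha'=\beta\alpha\beta^{-1}=\rho(\mathsf r)\alpha$. Let $m$ be the order of $\alpha$.

If $h=1$, then $\alpha'=\alpha$, and (P) gives a diffeomorphism in the class $\beta$ commuting with a periodic representative of $\alpha$. So assume $h\ge2$. Fix an $\alpha$-invariant hyperbolic metric, and let $\lambda$ be given by Lemma \ref{lam} for $\sigma=\alpha'$.

\section{Construction of the lifts}

Spell $\mathsf r=\mathsf g_N\cdots\mathsf g_1$ in the letters $\mathsf x_i^{\pm1},\mathsf y_i^{\pm1}$, and put
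\[
\lambda_0=\alpha\lambda,\qquad \lambda_j=\rho(\mathsf g_j)\lambda_{j-1}.
\]
Then $\lambda_N=\lambda$. We ask that the lift of the $j$-th letter carry $\lambda_{j-1}$ onto $\lambda_j$. Each generator occurs exactly twice in $\mathsf r$, so its lift is required to carry two laminations onto their geodesic images. We call them its \emph{source laminations}. By Lemma \ref{pair}, such homeomorphisms $x_i,y_i$ exist.

Write $x=x_h$ and $y=y_h$, and let $X$ be the crossing set of the source laminations of $x$. Choose $a$ by Lemma \ref{branch}. Put
\[
r=[x_2,y_2]\cdots[x,y],\qquad F=ra .
\]
Then \emph{$F$ lies in the class $\alpha'$ and $F(\lambda)=\lambda$}. This remains true if $x$ or $y$ is composed on the right with a homeomorphism which is isotopic to the identity and preserves each of its source laminations.

\section{Periodic points}

Since $F^m$ is isotopic to the identity, it has a lift to the universal cover which is the identity at infinity. This lift preserves every leaf of the lifted lamination, and each side of it. Let $\Lambda\subset\lambda$ be the projection of its set of fixed points on these leaves.

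\begin{lemma}\label{fix}
The set $\Lambda$ is uncountable.
\end{lemma}

\begin{proof}
The direction in which the lift moves a point defines a continuous $F$-invariant orientation of the leaves on $\lambda\setminus\Lambda$. Suppose that $\Lambda$ is countable. Then some leaf misses $\Lambda$. It is coherently oriented and dense. By approximation, any two points outside $\Lambda$ on one plaque of a flow box have the same orientation. Every plaque contains such points, so the orientation extends continuously to $\lambda$. This contradicts the choice of $\lambda$.
\end{proof}

\section{A graph which contains no orbit}

Put $H=\langle x,y\rangle$ and $G=\langle a,x,y\rangle$.

\begin{definition}
A \emph{spine} is an $a$-invariant graph whose complement consists of $m$ open discs permuted cyclically by $a$.
\end{definition}

A spine is obtained as the preimage of a graph in $\Sigma/\langle a\rangle$ which contains the cone points and whose complement is a disc.

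\begin{proposition}\label{graph}
The lifts can be chosen so that there are a point $q^+\in\Lambda$ and spines $\Gamma\subset C$ for which, with $q=r^{-1}(q^+)$, one of the following holds.
\begin{enumerate}
\item[\rm(I)] The orbit $\Omega=Hq$ is finite, $C=\Gamma$ is disjoint from $\Omega$, and $C$ contains no $H$-orbit.
\item[\rm(II)] There is $p\in Hq$ outside the $a$-orbit of $q$, both $p$ and $q$ lie in $C\setminus\Gamma$, and $C$ contains no $G$-orbit.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Choice of the graphs.} By Lemma \ref{fix} we can choose $q^+\in\Lambda$ whose orbit under the group generated by all the lifts contains no branch point of $a$.

If $Hq$ is finite, put $W=\emptyset$. Otherwise choose $p,e\in Hq$ such that $q,p,e$ lie in distinct $a$-orbits. Let $E$ be a small closed disc around $e$. Let $W$ be a small $a$-invariant open neighborhood of the $a$-orbits of $p$ and $q$, such that the closure of each component of $W$ is sent into the interior of $E$ by an element of $G$.

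Let $Y$ be the finite set of points visited when we apply, letter by letter, $(ra)^m$ to $q^+$, $r$ to $q$, and, in the infinite case, a word in $x,y$ taking $q$ to $p$. In the finite case include $\Omega$ in $Y$.

The set $X\cup Y$ is compact and totally disconnected and contains no branch point. So there is a spine $\Gamma$ missing it, and missing $E$ in the infinite case. In the finite case put $C=\Gamma$. In the infinite case obtain $C$ by attaching, in the quotient, two disjoint arcs which end at the images of $p$ and $q$. We choose them so that $C$ misses $E$ and $C'=C\setminus W$ misses $X\cup Y$. As laminations are nowhere dense, a generic choice of the edges ensures that $C$ contains no segment of a leaf of any $\lambda_j$.

We shall make arbitrarily small changes to $x$ and $y$ near $C'$, of the permitted kind, so that
\begin{equation}\label{triple}
C'\cap y^{-1}(C)\cap x^{-1}(C)=\emptyset .
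\end{equation}
These changes do not affect $Y$, so they preserve the properties of $q^+,q,p$ and $\Omega$. Being small, they preserve the property of $W$. An orbit contained in $C$ would have to miss $W$ and would then contradict \eqref{triple}. So \eqref{triple} proves the proposition.

\emph{Change of $y$.} Consider the Polish group of homeomorphisms $t$ which are the identity on the source laminations of $y$ and outside a small neighborhood of $C'$. If an arc $J\subset C'$ misses these laminations, the condition $yt(J)\not\subset C$ is open and dense. Every arc of $C'$ contains one of countably many such arcs. By Baire's theorem we may replace $y$ by $yt$, with $t$ small, so that $Z=C'\cap y^{-1}(C)$ is totally disconnected.

\emph{Change of $x$.} Let $\mu,\nu$ be the images of the source laminations of $x$. The compact totally disconnected set $Z'=x(Z)$ misses their crossing set. We must push $Z'$ off $C$ by a small homeomorphism which preserves $\mu$ and $\nu$ and is supported near $Z'$.

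Cover $Z'\cap(\mu\cup\nu)$ by the inner parts of finitely many small flow boxes, each meeting only one of the laminations if they are distinct. In each plaque of such a box, both $Z'$ and $C$ are nowhere dense. A small homeomorphism of the plaque therefore separates them in the inner part, and the same homeomorphism works for all nearby plaques. The set of plaques is totally disconnected, so we can make a locally constant choice and interpolate linearly across the gaps. Treat the boxes in turn, with moves so small that the earlier separations persist.

Now $Z'\cap C$ misses $\mu\cup\nu$. Cover $Z'$ by finitely many disjoint discs, so small that those meeting $Z'\cap C$ miss $\mu\cup\nu$. In each of the latter, compress $Z'$ into the complement of $C$. This gives \eqref{triple}.
\end{proof}

From now on we use only the topological properties of $\lambda$. Conjugating all our data by a homeomorphism isotopic to the identity, we may therefore assume that \emph{$a$ is smooth}.

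\chapter{The approximation theorem}

Although $F$ need not be conjugate to $a$, it is approximately so. We also need the approximating maps to be exactly periodic on prescribed discs.

\begin{theorem}\label{approx}
Let $D$ be a smooth closed disc such that $D,aD,\dots,a^{m-1}D$ are disjoint. There are diffeomorphisms $a_n$, and diffeomorphisms $k_n$ in the class $\beta$, such that
\begin{enumerate}
\item[\rm(i)] $a_n\to a$, and $a_n=a$ on each $a^jD$;
\item[\rm(ii)] $k_na_nk_n^{-1}\to F$;
\item[\rm(iii)] the sets $k_n(D)$ shrink to the point $q^+$.
\end{enumerate}
\end{theorem}

\section{An invariant cell decomposition}

\begin{lemma}\label{cells}
There is a homeomorphism $F_1$ arbitrarily close to $F$ which preserves a decomposition of $\Sigma$ into polygons with at least three sides, and such that $F_1^m$ preserves every oriented edge. Moreover, some vertex $v_0$ arbitrarily close to $q^+$ has exact period $m$.
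\end{lemma}

\begin{proof}
Take a flow box around $q^+$. Since $q^+\in\Lambda$, the map $F^m$ moves each point of $\lambda$ near $q^+$ a short distance inside its own plaque. Choose such a point $s$ on a leaf $\ell$ whose images $F^j\ell$, $0\le j<m$, are distinct. The short segment joining $s$ to $F^ms$ then has a small rectangular neighborhood $R$ such that $R,FR,\dots,F^{m-1}R$ are disjoint. Let $T$ be a transversal arc through $s$, with endpoints off $\lambda$, so short that $T$ and $F^mT$ lie in the interior of $R$.

Cut along $T$, the lamination falls into finitely many bands of parallel arcs. Choose a segment $I\subset\ell$ with endpoints on $T$ which runs through every band and meets every $F^jT$. Put
\[
K=\bigcup_{0\le j<m}F^j(T\cup I).
\]
This is a connected graph, with all its vertices on the arcs $F^jT$. A loop disjoint from $T\cup I$ can be homotoped off the bands, hence off $\lambda$, and so is null-homotopic. Thus the complementary regions of $K$ are open discs.

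Only finitely many plaques of $R$ meet $I,FI,\dots,F^mI$. They cut $R$ into strips. Since the distinguished lift of $F^m$ preserves each leaf and its sides, $F^m$ keeps every point of $T$ in the same one of these plaques or strips. Applying the Schoenflies theorem in each strip, we obtain a homeomorphism $\eta$ supported in $R$ which preserves each of these plaques and satisfies $\eta F^m=\id$ on $T$.

Put $F_1=\eta F$. It permutes the arcs $F^jT$ cyclically, and $F_1^m$ is the identity on them. It also permutes the segments $F^jI$, because a segment of a leaf is determined by its endpoints. So $F_1(K)=K$, and $F_1^m$ preserves every oriented edge. Each face has a side on some $F^jT$. Subdividing these arcs equivariantly, we give each face at least three sides. Take for $v_0$ any vertex on $T$.
\end{proof}

\section{Proof of the approximation theorem}

Give the closed polygons of Lemma \ref{cells} the following coordinates. A polygon with $l$ sides is identified with the set of points $(d_1,\dots,d_l)\in[0,1]^l$ all of whose coordinates equal $1$, except possibly two cyclically consecutive ones. This set is a disc made of $l$ squares, and its $i$-th side is $\{d_i=0\}$. Choose the identifications so that adjacent polygons induce the same coordinate on each half-edge.

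The combinatorial action of $F_1$ is then realized by a homeomorphism $P$ which permutes the coordinates. We have $P^m=\id$. The map $u=P^{-1}F_1$ preserves every polygon and each of its sides. So it is isotopic to the identity, and $P$ lies in the class $\alpha'$.

An increasing homeomorphism $\varphi$ of $[0,1]$, applied to all coordinates, defines a homeomorphism $\Phi$ of $\Sigma$ which commutes with $P$ and is isotopic to the identity. We use it as in the Alexander trick. Since $u$ preserves the sides, there is a nondecreasing function $\omega$, with $\omega(t)\to0$ as $t\to0$, such that $d_i(u^{\pm1}z)\le\omega(d_i(z))$ on each polygon. Given $M$, choose
\[
1=t_M>t_{M-1}>\dots>t_0=0,\qquad t_{M-1}<1/M,\qquad \omega(t_j)<t_{j+1}\quad(0<j<M),
\]
and let $\varphi(t_j)=j/M$. Then $\Phi u\Phi^{-1}$ changes each coordinate by at most $2/M$. Hence $\Phi F_1\Phi^{-1}\to P$ as $M\to\infty$. Also, $\Phi^{-1}$ shrinks a fixed neighborhood of each vertex to that vertex.

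Let $D^+$ be a slightly larger disc than $D$, still with disjoint translates. By (P) there is a homeomorphism $\Theta$ in the class $\beta$ with $\Theta a\Theta^{-1}=P$. As $v_0$ is not a branch point of $P$, we may change $\Theta$ by an equivariant isotopy so that $\Theta(D^+)$ lies in the above neighborhood of $v_0$. Put $k=\Phi^{-1}\Theta$. As $M\to\infty$, the maps $A=k^{-1}F_1k$ tend to $a$, and $k(a^jD^+)$ shrinks to $P^jv_0$.

Apply (C) to $a^{-1}A$. We can compose $A$ with a homeomorphism supported in the discs $a^jD^+$ to get a map $A'$ which equals $a$ near the discs $a^jD$ and still tends to $a$. Then $kA'k^{-1}$ differs from $F_1$ by a homeomorphism supported in the shrinking discs $k(a^jD^+)$, so it tends to $F_1$.

Now choose $F_1$ close to $F$ and $v_0$ close to $q^+$, then take $M$ large, and finally smooth $A'$ and $k$ by (S), leaving $A'$ unchanged on the discs $a^jD$. This proves Theorem \ref{approx}.\qed

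\chapter{Removal of the defect}

\section{Moving the defect}

\begin{lemma}\label{trade}
Let $\xi,\zeta$ be diffeomorphisms and let $f$ be one of $\xi^{\pm1},\zeta^{\pm1}$. Let $t$ be supported in a disc $\Delta$ with $f(\Delta)\cap\Delta=\emptyset$, and put $t'=ftf^{-1}$. Multiplying $\xi$ and $\zeta$ on the left and right by at most three factors $t^{\pm1},t'^{\pm1}$ each, we can change $[\xi,\zeta]$ into $[\xi,\zeta]\,tt'^{-1}$.
\end{lemma}

\begin{proof}
For any $s$, with $u=\xi^{-1}s\xi$, we have
\[
[s\xi,\,s\zeta s^{-1}]=[\xi,\zeta]\,(\zeta^{-1}s\zeta)\,s^{-1},\qquad
[u\xi u^{-1},\,u\zeta su^{-1}]=[\xi,\zeta]\,s\,u^{-1}.
\]
Use the first identity with $s=t'$ if $f=\zeta$, and with $s=t^{-1}$ if $f=\zeta^{-1}$. Use the second with $s=t$ if $f=\xi^{-1}$, and with $s=t'^{-1}$ if $f=\xi$. Note that $t$ and $t'$ commute.
\end{proof}

\begin{definition}
An \emph{approximate solution} consists of sequences of diffeomorphisms $x_{i,n}\to x_i$, $y_{i,n}\to y_i$, $c_n\to a$ and $F_n\to F$. Writing $r_n$ for the product of the commutators $[x_{i,n},y_{i,n}]$, we define its \emph{defect} to be
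\[
v_n=c_nF_n^{-1}r_n .
\]
\end{definition}

Since $F=ra$, the defect tends to the identity. Let $\Delta$ be a closed disc displaced by one of the maps $f=x^{\pm1},y^{\pm1},a$, and let $f_n$ be the corresponding sequence. Let $t_n\to\id$ be supported in $\Delta$. We can then pass to another approximate solution whose defect is $v_n$ multiplied, on one side, by
\[
t_n^{-1}\cdot f_nt_nf_n^{-1}.
\]
For $f\ne a$ this follows from Lemma \ref{trade}, applied to the last commutator. For $f=a$, replace $c_n$ by $t_n^{-1}c_nt_n$. We call this operation a \emph{move}. In case (I) of Proposition \ref{graph} we do not allow $f=a$.

\begin{lemma}\label{clear}
There is an open neighborhood $O$ of $C$ such that any approximate solution can be changed by finitely many moves into one with $v_n=\id$ on $O$ for large $n$. In case {\rm(I)} the moves change nothing on a fixed neighborhood of $\Omega$.
\end{lemma}

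\begin{proof}
Let $C_j$ be the set of points which are sent into $C$ by every word of length at most $j$ in the allowed maps $f$. These compact sets decrease from $C_0=C$. By Proposition \ref{graph} their intersection is empty, so one of them is empty. We argue by descending induction on $j$.

Suppose that $v_n=\id$ on a fixed open neighborhood $O'$ of $C_{j+1}$. Each point of $C_j\setminus O'$ is sent outside $C_j$ by some $f$. So it has a closed disc neighborhood $\Delta$ with $f(\Delta)\cap(C_j\cup\Delta)=\emptyset$. Cover $C_j\setminus O'$ by finitely many smaller closed discs $\Delta'\subset\operatorname{int}\Delta$, and treat them in turn.

By (C), choose $t_n\to\id$ supported in $\Delta$, equal to $v_n$ on a fixed neighborhood of $\Delta'$, and equal to the identity on a fixed neighborhood of the part of $C_j$ treated so far. The support of $f_nt_nf_n^{-1}$ stays away from $C_j\cup\Delta$. Hence after the move the defect is the identity on a fixed, possibly smaller, neighborhood of that part of $C_j$ and of $\Delta'$.

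All the discs and neighborhoods can be chosen in advance, independently of the sequences. In case (I), the set $\Omega$ is $H$-invariant and misses $C$, so we can take every $\Delta\cup f(\Delta)$ disjoint from $\Omega$.
\end{proof}

\section{Absorption along a finite orbit}

Identify the free group on two letters with the fundamental group of a one-holed torus, based on the boundary, so that the commutator is the boundary loop.

\begin{lemma}\label{finite}
Let $\widetilde\Omega$ be a finite transitive set for this group, whose associated covering surface has genus at least $2$. Suppose that diffeomorphisms $\xi,\zeta$ permute disjoint parametrized closed discs $N_\omega$, $\omega\in\widetilde\Omega$, according to this action and respecting the parametrizations. Given $\omega$ and $e\in\Diff_c(\operatorname{int}N_\omega)$, we can change $\xi,\zeta$ by diffeomorphisms supported in these discs so that $[\xi,\zeta]$ becomes $[\xi,\zeta]e$.
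\end{lemma}

\begin{proof}
As $e$ is a product of two commutators, the covering surface carries a flat $\Diff_c(\mathbb R^2)$-bundle with holonomy $e$ around the boundary circle through $\omega$ and trivial holonomy around the other boundary circles. Trivialize the fibers over $\widetilde\Omega$ so that transport along each lift of the boundary loop is the identity, except for the lift starting at $\omega$, where it is $e$. Define the new maps between the discs by transport along the lifts of the two generators.
\end{proof}

\section{Proof of Theorem A}

\subsection*{Reduction to a defect supported in discs}

Let $O$ be as in Lemma \ref{clear}. Since $C$ is a spine, there is a smooth closed disc $D_0\subset\Sigma\setminus C$ such that the interiors of its $a$-translates cover $\Sigma\setminus O$. Choose a smooth closed disc $D\subset\Sigma\setminus\Gamma$ with $D_0$ in its interior. In case (II), take it so large that the interiors of its translates contain $p$ and $q$.

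Take $a_n,k_n$ from Theorem \ref{approx}. Put $c_n=a_n$ and $F_n=k_na_nk_n^{-1}$, and choose $x_{i,n},y_{i,n}$ by (S). This is an approximate solution.

In case (I) we make one further adjustment. Choose $\widetilde\Omega$ as in Lemma \ref{finite}, with an equivariant map onto $\Omega$; a sufficiently deep subgroup of finite index provides one. Let $r_n^\circ$ be $r_n$ with its last commutator omitted. The discs $(r_n^\circ)^{-1}k_n(D)$ shrink to the point $[x,y]q\in\Omega$. Choose disjoint discs $N_\omega$, depending on $n$ and shrinking to the images of the $\omega$ in $\Omega$, with one of them inside $(r_n^\circ)^{-1}k_n(\operatorname{int}D)$. Changing $x_{h,n},y_{h,n}$ in shrinking neighborhoods of $\Omega$, we make them permute these discs as in Lemma \ref{finite}. Then
\begin{equation}\label{inside}
N_\omega\subset r_n^{-1}k_n(\operatorname{int}D)\quad\text{for some }\omega .
\end{equation}

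Now apply Lemma \ref{clear}. In case (I) this preserves \eqref{inside} and the action on the discs $N_\omega$. In both cases $F_n$ is unchanged, and $c_n$ becomes $\psi_na_n\psi_n^{-1}$ with $\psi_n\to\id$. Fix a large $n$, and put
\[
c=c_n,\qquad V_j=\psi_n(a^j\operatorname{int}D),\qquad V=\bigcup_jV_j,\qquad \hat a=v_n^{-1}c .
\]
Then $c$ and the $V_j$ are as in Lemma \ref{type}, and $v_n$ is supported in the discs $\psi_n(a^j\operatorname{int}D_0)\subset V_j$. Let $\tau$ be the type of the return map $\hat a^m|V_0$. By the definition of the defect, $r_n\hat a=F_n$. Hence
\[
F^*:=\hat a\,r_n=\kappa c\kappa^{-1},\qquad \kappa=r_n^{-1}k_n\psi_n^{-1}.
\]
By Lemma \ref{type} we have the following.

\begin{quote}
$(*)$ Let $e\in\Diff_c(\kappa V_0)$, and let $\tilde a$ differ from $c$ by an element of $\Diff_c(V)$. If the return map of $\tilde a$ has type $\langle e\rangle$, then $F^*e$ is conjugate to $\tilde a$ by a diffeomorphism isotopic to $\kappa$.
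\end{quote}

It suffices to find a lift $\tilde a$ of $\alpha$, and new lifts of the last two generators giving a product of commutators $\tilde r$, such that
\begin{equation}\label{goal}
\tilde a\tilde r=\tilde\kappa\,\tilde a\,\tilde\kappa^{-1}\quad\text{with $\tilde\kappa$ isotopic to $\kappa$.}
\end{equation}
Indeed, $\tilde b=\tilde r\tilde\kappa$ then lies in the class $\beta$ and satisfies $\tilde b\tilde a\tilde b^{-1}=\tilde r\tilde a$, which is the relation of $\pi_1(B)$.

\subsection*{Case (I)}

By \eqref{inside}, $N_\omega\subset\kappa V_0$. Choose $e$ of type $\tau$ supported in $N_\omega$. Lemma \ref{finite} gives lifts with $\tilde r=r_ne$. With $\tilde a=\hat a$ we have $\tilde a\tilde r=F^*e$, and \eqref{goal} follows from $(*)$.

\subsection*{Case (II)}

The discs $\kappa V_0=r_n^{-1}k_n(\operatorname{int}D)$ shrink to $q$ as $n\to\infty$. By Lemma \ref{solve}, choose $t,t_1\in\Diff_c(\kappa V_0)$ with
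\[
\langle tt_1\rangle=\tau+\langle t\rangle+\langle t_1\rangle .
\]
Join $q$ to $p$ by a sequence of distinct points, each obtained from the preceding one by $x^{\pm1}$ or $y^{\pm1}$. Apply Lemma \ref{trade} to $t$ and the first step, then to the resulting conjugate of $t$ and the second step, and so on. All the supports are small discs near the points of the sequence. So for large $n$ the generators change only slightly, and the hypothesis of the lemma holds at every step. The intermediate factors cancel, and we obtain lifts with
\[
\tilde r=r_n\,t\,t'^{-1},
\]
where $t'$ has the same type as $t$ and is supported in a small disc near $p$.

Put $s=t't_1$ and $\tilde a=s\hat a=t't_1v_n^{-1}c$. The points $p,q$ lie in distinct $a$-orbits, inside the translates of $\operatorname{int}D$ and outside those of $D_0$. So for large $n$ the two small discs lie in $V$, and their $c$-orbits are disjoint from each other and from the $c$-orbit of $\psi_n(D_0)$. The return map of $\tilde a$ therefore has type $\tau+\langle t\rangle+\langle t_1\rangle=\langle tt_1\rangle$. On the other hand,
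\[
s^{-1}(\tilde a\tilde r)s=F^*\,t\,t'^{-1}\,s=F^*\,tt_1 .
\]
As $s$ is isotopic to the identity, \eqref{goal} follows from $(*)$.

This proves the first assertion of Theorem A. The second follows from (P).\qed

\chapter{Irreducible periodic monodromy}

\section{A finiteness lemma}

Let $\ML$ be the space of measured laminations of $\Sigma$, with its continuous intersection pairing $i$. We fix a finite filling set $\mathcal C$ of simple closed curves whose intersection numbers embed $\ML$ as a closed subset of $\mathbb R^{\mathcal C}$ \cite{FLP}.

\begin{lemma}\label{cross}
Let $\sigma$ be irreducible and periodic, and let $L,L'$ be minimal components of measured laminations. Then some $\sigma^jL$ crosses $L'$.
\end{lemma}

\begin{proof}
No nonzero element of $\ML$ is $\sigma$-invariant, since an earthquake along it would give a second fixed point in Teichm\"uller space. Suppose that no translate of $L$ crosses $L'$, and hence that none crosses a translate of $L'$. If $L'$ is itself a translate of $L$, then the sum of the translates of a measure on $L$ is an invariant element of $\ML$, which is impossible.

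Otherwise choose essential simple closed curves in the subsurfaces filled by $L$ and by $L'$, taking the leaf itself when it is closed. The translates of the first curve are disjoint from those of the second. So they fill a proper essential subsurface, whose boundary is an invariant multicurve. This is again impossible.
\end{proof}

\begin{lemma}\label{bounded}
Let $\sigma$ be irreducible and periodic. There are only finitely many $\delta\in\Mod(\Sigma)$ such that $\delta\sigma^j$ has finite order for every $j$.
\end{lemma}

\begin{proof}
Suppose that $\delta_n$ are distinct such classes. Then $t_n=\max_{c,c'\in\mathcal C}i(\delta_nc,c')$ tends to infinity. For $c'\in\mathcal C$ the sequence $\delta_nc'/t_n$ is bounded in $\ML$. Hence $\delta_n^{-1}c/t_n$ is bounded for every simple closed curve $c$. After passing to a subsequence, it converges for every $c$, say to $N^*c$. Since $i(\delta_n\xi,c)=i(\xi,\delta_n^{-1}c)$, the maps $\delta_n/t_n$ converge locally uniformly to a nonzero map $N\colon\ML\to\ML$, and
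\[
i(N\xi,c)=i(\xi,N^*c),\qquad i(N\xi,N\xi')=\lim i(\xi,\xi')/t_n^2=0 .
\]
Orders of periodic classes are bounded, so there is $M$ with $(\delta_n\sigma^j)^M=1$ for all $n,j$. In the limit, $(N\sigma^j)^M=0$ for all $j$.

The minimal components of the laminations $N\xi$ are pairwise disjoint or equal, so they are finite in number. There is a simple closed curve $c$ which crosses exactly one of them, say $L$. Indeed, if one of them is not a closed curve, take a nonperipheral curve in the subsurface it fills. Otherwise they form a multicurve, and we take a curve crossing one component only.

Thus $N\xi$ contains $L$ if and only if $i(\xi,N^*c)>0$. In particular $N^*c\ne0$. By Lemma \ref{cross}, some $\sigma^jL$ crosses $N^*c$. Then $N\sigma^j$ sends every measured lamination containing $L$ to another one containing $L$. This contradicts $(N\sigma^j)^M=0$.
\end{proof}

\section{Proof of Theorem B}

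If $h=1$, the monodromy group is generated by two commuting periodic classes and is finite. If some nonseparating curve has reducible monodromy, Theorem A applies. Finite groups lift by Kerckhoff's theorem \cite{Ke}. So it remains to prove the following.

\begin{theorem}
Let $h\ge2$. If the monodromy along every nonseparating simple closed curve is periodic and irreducible, then $\rho$ has finite image.
\end{theorem}

\begin{proof}
Every element of $\pi_1(B)$ which is freely homotopic to a nonseparating simple closed curve has a unique fixed point in Teichm\"uller space. We use the Weil--Petersson distance $d$, which is geodesically convex and nonpositively curved \cite{Wo}. Let $\sigma$ be periodic with unique fixed point $S$. The derivative of $\sigma$ at $S$ has no nonzero fixed vector, so each of its orbits has mean zero. The inverse of the exponential map at $S$ does not increase distances. Therefore, for all $S',S''$,
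\begin{equation}\label{mean}
\operatorname*{mean}_j\; d(S',\sigma^jS'')^2\ \ge\ d(S',S)^2+d(S,S'')^2 .
\end{equation}

By a \emph{link} $(u,w,\epsilon)$ we mean two disjoint simple closed curves $u,w\subset B$ with independent homology classes, together with a simple arc $\epsilon$ joining them whose interior misses both. The arc makes $u$ and $w$ into loops with a common base point. The \emph{length} of the link is the distance between their fixed points.

\emph{There are finitely many lengths.} If simple closed curves $u,z$ meet once, then all the loops $zu^j$ are simple and nonseparating. There are finitely many conjugacy classes of periodic mapping classes. So by Lemma \ref{bounded} the pairs $(\rho(u),\rho(z))$ are finite in number up to conjugacy. The arc of a link extends to a simple closed curve $z$ meeting each of $u,w$ once. As $\rho(z)$ has finite centralizer, the triples $(\rho(u),\rho(z),\rho(w))$ are also finite in number up to conjugacy. Let $d_0$ be the greatest length.

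\emph{A property of the longest links.} Let $(u,w,\epsilon)$ have length $d_0$. Let $\Pi$ be the pair of pants bounded by $u,w$ and containing $\epsilon$, and let $w'$ be its third boundary curve. Any two of $u,w,w'$ have independent homology classes, and $B\setminus\Pi$ is connected. We claim:

\begin{quote}
$(**)$ For every simple arc $\epsilon'$ joining $w$ to $w'$ outside $\Pi$, the link $(w,w',\epsilon')$ has length $0$.
\end{quote}

Indeed, following $\epsilon$, crossing $w$ with $j$ turns around it, and then following $\epsilon'$, we get a link from $u$ to $w'$. By \eqref{mean}, the mean of the squares of these lengths is at least $d_0^2$ plus the square of the length of $(w,w',\epsilon')$. So $(**)$ follows from the maximality of $d_0$.

\emph{The greatest length is zero.} Fix such an arc $\epsilon'$. Let $Q$ be the pair of pants outside $\Pi$ which is bounded by $w,w'$ and contains $\epsilon'$, and let $u'$ be its third boundary curve. It is homologous to $\pm u$, and so is nonseparating. By $(**)$, the group $\pi_1(Q)$ fixes the fixed point of $w$. Hence the link $(u,w',\epsilon\epsilon')$ also has length $d_0$.

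Consider the four-holed sphere obtained by gluing $\Pi$ and $Q$ along $w$. It is the union of the pair of pants determined by this new link and a second pair of pants $Q'$. The boundary of $Q'$ includes $u'$ and the copy of $w'$ belonging to $\Pi$. By $(**)$ applied to the new link, $\pi_1(Q')$ has a fixed point. Now $Q'$ contains an arc from that copy of $w'$ to $u'$ which crosses $w$ once. Based along this arc, $w'$ has the same fixed point as $u'$, and $u'$ has the same fixed point as $w$. These loops $w,w'$ generate $\pi_1(\Pi)$. So $\pi_1(\Pi)$ has a fixed point, and $d_0=0$.

Finally, two standard generators of $\pi_1(B)$ which belong to different handles form a link. Since $h\ge2$, all the standard generators have the same fixed point. The stabilizer of a point of Teichm\"uller space is finite.
\end{proof}

\section*{Closing remarks}

\begin{enumerate}
\item Theorem A contains the stabilization theorem of Kotschick and Morita with an explicit bound. One trivial handle already supplies a curve of order $m=1$.

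\item The hypothesis of Theorem A is used in two ways. Reducibility provides the invariant lamination $\lambda$. Finite order provides a representative $a$ which carries $\lambda$ to a geodesic lamination and which can be approximated as in Theorem \ref{approx}.

\item Two questions are left unanswered by our arguments.
\begin{enumerate}
\item[(i)] Is a bundle flat as soon as one nonseparating curve has irreducible periodic monodromy? By Theorem B, one may assume that another such curve has monodromy of infinite order.
\item[(ii)] Is there a substitute for Theorem \ref{approx} which is valid for every mapping class of infinite order, including reducible classes with both pseudo-Anosov and nontrivial periodic pieces? A version of Theorem A for all classes of infinite order would, together with Theorem B, show that every surface bundle over a surface with $g\ge2$ is flat.
\end{enumerate}
\end{enumerate}

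\end{document}
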